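\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\LK}{L_{K(1)}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\ttwo}{\widetilde{2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{A short proof of the $v_1$-banded vanishing line\\ for the mod 2 Moore spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mahowald announced, and Chang proved, that the Adams spectral sequence of the mod 2 Moore spectrum has $E_5=E_\infty$ above a line of slope $\frac15$, with all survivors in a narrow band of slope $\frac12$. We give a short proof. Like Chang, we start from the vanishing line of Burklund, Hahn, and Senger for $C(2)\otimes C(\eta)$. After passing to the fiber of $K(1)$-localization, both assertions follow from one chase in a long exact sequence.
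\end{abstract}

\section{Introduction}
Let $C(2)$ be the \emph{mod 2 Moore spectrum}. Its Adams spectral sequence is unknown in general, but the part above a line of slope $\frac15$ is governed by $v_1$-periodicity. In 1970, Mahowald announced a bound on the length of the differentials in this region and a description of what survives \cite[Theorem 5]{mahowald1970}. Burklund, Hahn, and Senger obtained a version with collapse at $E_6$ and a wider band \cite[Proposition 15.8]{bhs}. The full result is due to Chang \cite{chang}, and has since been applied to inertia groups of manifolds \cite{sz}.

We give a new proof of that result. Chang states it for $t-s\ge25$, and our argument gives a slightly larger range at no cost.

\begin{theorem}
\label{main}
Suppose that $t-s\ge22$.
\begin{enumerate}[(1)]
\item If $s\ge\frac15(t-s)+5$, then $E_5^{s,t}(C(2))\cong E_\infty^{s,t}(C(2))$.
\item The Adams filtration satisfies
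$$F^{\frac12(t-s)-1.5}\pi_{t-s}C(2)=F^{\frac15(t-s)+5}\pi_{t-s}C(2).$$
\end{enumerate}
\end{theorem}

Both earlier arguments begin with a vanishing line for $Y=C(2)\otimes C(\eta)$, recalled as Theorem~\ref{Yline} below, and so does ours. The problem is to get from $Y$ to $C(2)$ without losing a page or widening the band. In \cite{bhs}, the vanishing line is carried through the synthetic spectra $C(\ttwo)\otimes C(\teta^2)$ and $C(\ttwo)\otimes C(\teta^3)$ by a general theorem on cofiber sequences \cite[Proposition 13.11]{bhs}, which loses something at each step. Chang repairs these losses by examining the modified Adams spectral sequences of the two intermediate objects class by class. One possible $d_3$ is excluded using the orders of the groups $\pi_*\LK C(2)$.

The source of the losses is that $\tau$-power torsion subgroups and Adams filtrations do not form exact sequences. We work instead with the fiber $\Phi X$ of the map $\nu X\to\LK X$. Its homotopy groups control both the torsion and the filtration, and $\Phi Y$ is the cofiber of $\teta$ on $\Phi C(2)$. Since $\teta^3$ is null on $\Phi C(2)$, a region where $\tau^e$ kills $\pi_{*,*}\Phi Y$ gives a region where $\tau^{3e}$ kills $\pi_{*,*}\Phi C(2)$. The case $e=1$ gives the collapse at $E_5$, and the case $e=0$ gives the lower edge of the band. We do not need the general theorem on cofiber sequences, the intermediate objects and their charts, or the homotopy groups of $\LK\Sph$ and $\LK C(2)$. Neither \cite[Proposition 15.8]{bhs} nor any result of \cite{chang} is used.

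\subsection{Organization of this paper}
Section~\ref{background} states the results we quote and proves two known facts about $\nu C(2)$. Section~\ref{mainsection} contains the proof: we treat $\Phi Y$ in Section~\ref{Ysection} and pass to $C(2)$ in Section~\ref{proofsection}.

\subsection{Notation}
Homology and Adams spectral sequences are taken with respect to $\mathrm{H}\F$. We write $F^\bullet$ for the Adams filtration and round real superscripts up. Bigraded groups are indexed by the stem $n=t-s$ and the filtration $s$, so our $\pi_{n,s}$ is the group called $\pi_{n,n+s}$ in \cite{bhs,chang}. Numbered references to \cite{bhs,pst} follow the versions cited in \cite{chang}.

\subsection{Acknowledgments}
The idea of reaching $C(2)$ from $Y$ through the relation $\teta^3=0$ belongs to Burklund, Hahn, and Senger. Lemma~\ref{band} can be read off from the calculations in \cite{dm} and \cite[\S14]{bhs}. Our direct proof of it uses the algebraic form of Mahowald's $bo$-resolution \cite{mahowald1981}, and, like \cite{chang}, rules out differentials by counting $K(1)$-local classes.

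\section{Background}
\label{background}
\subsection{Synthetic spectra}
We use Pstr\k{a}gowski's stable symmetric monoidal $\infty$-category of $\mathrm{H}\F$-synthetic spectra, which receives a symmetric monoidal functor $\nu$ from spectra. Put $\Sph^{n,s}=\Sigma^{-s}\nu\Sph^{n+s}$ and $\pi_{n,s}Z=[\Sph^{n,s},Z]$. In this grading, the categorical suspension is $\Sigma^{1,-1}$. The following properties are standard; see \cite[\S4]{pst} and \cite[Theorem 9.19, Corollary 9.21, Appendix A]{bhs}.

\begin{enumerate}[(S1)]
\item A cofiber sequence of spectra that is short exact on homology remains a cofiber sequence after applying $\nu$.

\item There is a class $\tau\in\pi_{0,-1}\Sph^{0,0}$. Inverting it is a symmetric monoidal localization onto the category of spectra, and $\tau^{-1}\nu X\simeq X$. A spectrum $X$, regarded as a $\tau$-invertible synthetic spectrum, has $\pi_{n,s}X=\pi_nX$ for all $s$. The kernel of $\pi_{n,s}\nu X\to\pi_nX$ is the $\tau$-power torsion.

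\item There is a natural multiplicative identification $\pi_{n,s}(C\tau\otimes\nu X)=E_2^{s,n+s}(X)$. Up to signs, the Adams spectral sequence is that of the exact couple
$$\pi_{n,s+1}\nu X\xrightarrow{\tau}\pi_{n,s}\nu X\xrightarrow{\rho}E_2^{s,n+s}(X)\xrightarrow{\delta}\pi_{n-1,s+2}\nu X.$$
Thus $E_{r+2}=\delta^{-1}(\im\tau^r)/\rho(\ker\tau^r)$.

\item Let $X$ be $\mathrm{H}\F$-nilpotent complete with strongly convergent Adams spectral sequence, as $C(2)$ and $Y$ are. Then the image of $\pi_{n,s}\nu X\to\pi_nX$ is $F^s\pi_nX$, and $\nu X\simeq\varprojlim_r C\tau^r\otimes\nu X$.
\end{enumerate}

For $X=C(2)$ or $Y$, it follows that
\begin{equation}
\label{count}
|\pi_{n,s}\nu X|\le\prod_{i\ge s}|E_2^{i,n+i}(X)|.
\end{equation}
Indeed, $C\tau^r$ is built from the $\Sigma^{0,-i}C\tau$ with $0\le i<r$, so the homotopy groups of $C\tau^r\otimes\nu X$ are finite and obey this bound. There is then no $\varprojlim^1$ term, and the bound passes to the limit.

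By (S1), $\nu C(2)$ and $\nu C(\eta)$ are the cofibers of classes $\ttwo\in\pi_{0,1}\Sph^{0,0}$ and $\teta\in\pi_{1,1}\Sph^{0,0}$, which reduce to $h_0$ and $h_1$ modulo $\tau$. In particular, $\nu C(2)$ has two cells, $\Sph^{0,0}$ and $\Sph^{1,0}$, and $\nu Y\simeq\nu C(2)\otimes C(\teta)$.

\begin{lemma}[{cf.\ \cite[\S15]{bhs}}]
\label{moore}
\leavevmode
\begin{enumerate}[(1)]
\item $\pi_{n,s}\nu C(2)=0$ when $2s-n>2$.
\item Multiplication by $\teta^3$ is a null self-map of $\nu C(2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Adams' vanishing theorem \cite{adams}, a module over the Steenrod algebra that is $A(0)$-free and concentrated in nonnegative degrees has $\Ext^{s,t}=0$ for $t<3s-2$. Applying this to $H^*C(2)$ and using \eqref{count} gives (1).

Choose $w\in\pi_{3,1}\Sph^{0,0}$ lifting the permanent cycle $h_2$. The relation $h_1^3=h_0^2h_2$ gives $\teta^3=\ttwo^2w+\tau u$ with $u\in\pi_{3,4}\Sph^{0,0}$. Every map $\Sigma^{3,4}\nu C(2)\to\nu C(2)$ is null, since $\pi_{3,4}\nu C(2)=\pi_{4,4}\nu C(2)=0$ by (1). So $u$ acts as zero. Multiplication by $\ttwo$ on $\nu C(2)$ vanishes on the bottom cell, so it factors through the projection $q$ to the top cell. Since $q\circ\ttwo=0$, the class $\ttwo^2$ also acts as zero.
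\end{proof}

\subsection{$v_1$-banded vanishing lines}

\begin{definition}[{\cite[Definition 13.6]{bhs}}]
\label{banded}
For a spectrum $X$ as in (S4), $\nu X$ has a \emph{$v_1$-banded vanishing line with parameters $(b\le d,v,m,c,r)$} if $\pi_{n,s}\nu X=0$ whenever $s>\frac n2+d$, and for each $n\ge v$:
\begin{enumerate}[(1)]
\item $\tau^r$ kills the $\tau$-power torsion of $\pi_{n,s}\nu X$ for all $s\ge mn+c$;
\item $F^{\frac n2+b}\pi_nX=F^{mn+c}\pi_nX$;
\item this subgroup of $\pi_nX$ maps isomorphically to $\pi_n\LK X$.
\end{enumerate}
\end{definition}

Our one substantial input is the following theorem, which rests on work of Davis--Mahowald \cite{dm} and Miller \cite{miller}.

\begin{theorem}[{\cite[Theorem 14.1]{bhs}}]
\label{Yline}
The conditions of Definition~\ref{banded} hold for $\nu Y$ with parameters $\left(-\frac32\le0,15,\frac15,\frac{13}5,1\right)$.
\end{theorem}

\section{A $v_1$-banded vanishing line for $C(2)$}
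\label{mainsection}
Along with Theorem~\ref{main}, we prove its synthetic refinement, which appears in \cite{chang} with $25$ in place of $22$.

\begin{theorem}
\label{strong}
There is a $v_1$-banded vanishing line on $\nu C(2)\simeq C(\ttwo)$ with parameters $\left(-\frac32\le1,22,\frac15,5,3\right)$.
\end{theorem}

Let $\Phi$ be the fiber of the map of synthetic spectra $\Sph^{0,0}\to\tau^{-1}\Sph^{0,0}=\Sph\to\LK\Sph$. For a finite spectrum $X$, put $\Phi X=\Phi\otimes\nu X$. The object $\LK\Sph\otimes\nu X$ is $\tau$-invertible, so by (S2) it is $\LK\Sph\otimes X\simeq\LK X$. We obtain an exact sequence
\begin{equation}
\label{fiber}
\pi_{n+1,s-1}\nu X\xrightarrow{\lambda}\pi_{n+1}\LK X\to\pi_{n,s}\Phi X\to\pi_{n,s}\nu X\xrightarrow{\lambda}\pi_n\LK X,
\end{equation}
compatible with $\tau$, in which $\lambda$ inverts $\tau$ and then localizes.

\subsection{The $K(1)$-localization of $Y$}
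\label{Ysection}
We first check that the band of $Y$ contains no $\tau$-power torsion.

\begin{lemma}
\label{band}
If $n\ge15$ and $2s-n\ge-3$, then $\lambda\colon\pi_{n,s}\nu Y\to\pi_n\LK Y$ is injective.
\end{lemma}

\begin{proof}
We claim that in each stem $n\ge10$, the part of $E_2(Y)$ with $2s-n\ge-3$ has total dimension at most one. Let
$$B=A_*\,\square_{A(1)_*}\F=\F[\zeta_1^4,\zeta_2^2,\zeta_3,\ldots],\qquad\overline B=B/\F.$$
Tensor $0\to\F\to B\to\overline B\to0$ with $\overline B^{\otimes k}\otimes H_*Y$ for each $k\ge0$. As $H^*Y\cong A(1)/A(1)Q_1$ over $A(1)$, the long exact sequences and change of rings give
$$\dim E_2^{s,t}(Y)\le\sum_{k=0}^s\dim\Ext^{s-k,t}_{E[Q_1]_*}\bigl(\F,\overline B^{\otimes k}\bigr).$$
The $k$th Ext group is the cohomology of $\overline B^{\otimes k}[v_1]$ under $xv_1^j\mapsto Q_1(x)v_1^{j+1}$. Here $xv_1^j$ contributes to $s=k+j$ and $t=|x|+3j$, so the condition $2s-n\ge-3$ reads $|x|-3k\le3$. Below degree $7$, $\overline B$ has only $\zeta_1^4$ and $\zeta_2^2$, of degrees $4$ and $6$. The monomials $x$ that qualify are therefore
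$$1\quad(k=0),\qquad\zeta_2^2\quad(k=1),\qquad(\zeta_1^4)^{\otimes k}\quad(1\le k\le3).$$
Since $(\zeta_1^4)^{\otimes k}=Q_1\bigl(\zeta_3\otimes(\zeta_1^4)^{\otimes(k-1)}\bigr)$, the last ones contribute only when $j=0$, in stems $3k\le9$. This leaves $v_1^j$ in stem $2j$ and $\zeta_2^2v_1^j$ in stem $2j+5$, proving the claim.

Next, $\LK Y$ is the fiber of $\psi^3-1$ on $KO\otimes Y$ \cite[\S4]{bousfield}, and $KO\otimes Y\simeq KU/2$ by Wood's equivalence $KO\otimes C(\eta)\simeq KU$. The homotopy groups of $KU/2$ are alternately $\mathbb{Z}/2$ and $0$, so the automorphism $\psi^3$ acts on them as the identity. Hence $\pi_n\LK Y=\mathbb{Z}/2$ for all $n$.

For $n\ge15$, Theorem~\ref{Yline} now gives $F^{(n-3)/2}\pi_nY=\mathbb{Z}/2$. So the one class allowed by the claim exists and survives, and $E_2(Y)=E_\infty(Y)$ in our range. By \eqref{count}, the surjection $\pi_{n,s}\nu Y\to F^s\pi_nY$ is then a bijection. Its target injects into $\pi_n\LK Y$ by Theorem~\ref{Yline}.
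\end{proof}

\begin{proposition}
\label{PhiY}
Let $n\ge15$.
\begin{enumerate}[(1)]
\item If $-3\le2s-n\le1$, then $\pi_{n,s}\Phi Y=0$.
\item If $5s-n\ge13$ and $2s-n\le2$, then $\tau$ kills $\pi_{n,s}\Phi Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $2s-n\le1$. Then $s-1\le\lceil(n-2)/2\rceil$, so $F^{s-1}\pi_{n+1}Y$ maps onto $\pi_{n+1}\LK Y$ by Theorem~\ref{Yline}. The first map in \eqref{fiber} is thus onto, and
$$\pi_{n,s}\Phi Y\cong\ker\bigl(\lambda\colon\pi_{n,s}\nu Y\to\pi_n\LK Y\bigr)$$
for all such $s$, compatibly with $\tau$. Now (1) is Lemma~\ref{band}. If $5s-n\ge13$, then Theorem~\ref{Yline} says that $F^s\pi_nY$ injects into $\pi_n\LK Y$. The kernel above is therefore $\tau$-power torsion, and the same theorem says that $\tau$ kills it.

In the remaining case $2s-n=2$, multiplication by $\tau$ lands in $\pi_{n,s-1}\Phi Y$, which is zero by (1).
\end{proof}

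\subsection{Proof of Theorem~\ref{main}}
\label{proofsection}
The next lemma carries out the whole passage from $Y$ to $C(2)$.

\begin{lemma}
\label{chase}
Let $e\ge0$. If $\tau^e$ kills the homotopy of $\Phi Y$ in the three bidegrees
$$(n,s),\qquad(n-1,s-e-1),\qquad(n+2,s-2e),$$
then $\tau^{3e}$ kills $\pi_{n,s}\Phi C(2)$.
\end{lemma}

\begin{proof}
Write $Z=\Phi C(2)=\Phi\otimes\nu C(2)$. By Lemma~\ref{moore}(2), $\teta^3$ acts as zero on $Z$. Since $\Phi Y\simeq Z\otimes C(\teta)$, there are exact sequences
$$\pi_{a-1,b-1}Z\xrightarrow{\teta}\pi_{a,b}Z\to\pi_{a,b}\Phi Y\xrightarrow{\partial}\pi_{a-2,b}Z\xrightarrow{\teta}\pi_{a-1,b+1}Z.$$
We ignore signs. Let $x\in\pi_{n,s}Z$. By the hypothesis on the first bidegree, $\tau^ex$ maps to zero in the homotopy of $\Phi Y$, so $\tau^ex=\teta x_1$ with $x_1\in\pi_{n-1,s-e-1}Z$. In the same way, the second bidegree gives $\tau^ex_1=\teta x_2$. Now $\tau^{2e}x=\teta^2x_2$ is killed by $\teta$, so it equals $\partial y$ for some $y\in\pi_{n+2,s-2e}\Phi Y$. The third bidegree gives $\tau^{3e}x=\partial(\tau^ey)=0$.
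\end{proof}

\begin{corollary}
\label{PhiM}
\leavevmode
\begin{enumerate}[(1)]
\item If $n\ge17$, then $F^{(n-3)/2}\pi_nC(2)\to\pi_n\LK C(2)$ is surjective.
\item If $n\ge16$ and $s\ge\frac n5+5$, then $\tau^3$ kills the kernel of
$$\lambda\colon\pi_{n,s}\nu C(2)\to\pi_n\LK C(2).$$
In particular, it kills the $\tau$-power torsion of $\pi_{n,s}\nu C(2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n\ge16$, so that all three bidegrees in Lemma~\ref{chase} have stem at least $15$.

Take $e=0$. Moving from $(n,s)$ to the three bidegrees lowers $2s-n$ by $0$, $1$, and $2$. Proposition~\ref{PhiY}(1) therefore gives $\pi_{n,s}\Phi C(2)=0$ for $-1\le2s-n\le1$. With $s=\lceil n/2\rceil$, the sequence \eqref{fiber} shows that $F^{(n-2)/2}\pi_{n+1}C(2)$ maps onto $\pi_{n+1}\LK C(2)$. This is (1) in stem $n+1$.

Take $e=1$. Now the three moves lower $5s-n$ by $0$, $9$, and $12$, and none raises $2s-n$. By Proposition~\ref{PhiY}(2), $\tau^3$ kills $\pi_{n,s}\Phi C(2)$ when $5s-n\ge25$ and $2s-n\le2$. This group maps onto the kernel of $\lambda$ by \eqref{fiber}, which proves (2) when $2s-n\le2$. When $2s-n>2$, the source of $\lambda$ is zero by Lemma~\ref{moore}(1).
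\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
The upper edge $d=1$ is Lemma~\ref{moore}(1), and the torsion bound $r=3$ is Corollary~\ref{PhiM}(2). For $n\ge22$ we have $\frac{n-3}2\ge\frac n5+5$, so there are maps
$$F^{\frac{n-3}2}\pi_nC(2)\hookrightarrow F^{\frac n5+5}\pi_nC(2)\to\pi_n\LK C(2).$$
The composite is onto by Corollary~\ref{PhiM}(1). An element of the kernel of the second map lifts to the kernel of $\lambda$ in filtration $\lceil\frac n5+5\rceil$. The lift is killed by $\tau^3$, so the element is zero. Both maps are therefore isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) is contained in Theorem~\ref{strong}. For part (1), put $n=t-s$ and recall from (S3) that $E_{r+2}=\delta^{-1}(\im\tau^r)/\rho(\ker\tau^r)$. By Corollary~\ref{PhiM}(2), the denominator in bidegree $(n,s)$ is the same for all $r\ge3$. Suppose that $z\in E_2^{s,t}(C(2))$ has $\delta z=\tau^3x$, where $x\in\pi_{n-1,s+5}\nu C(2)$. Then $\tau^4x=\tau\delta z=0$, so Corollary~\ref{PhiM}(2) in bidegree $(n-1,s+5)$ gives $\delta z=\tau^3x=0$. The numerator is thus $\ker\delta$ for all $r\ge3$, and $E_5^{s,t}=E_\infty^{s,t}$.
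\end{proof}

\end{document}
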